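# About the smoothing distribution in hidden Markov models with unknown number of states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of a bounded signal, driven by a finite hidden Markov chain and observed in Gaussian noise, when neither the parameters nor the number of states is known. Our main result compares the posterior mean in a possibly overfitted model with $k$ states to the optimal smoother, which uses the true parameter. Over $n$ observations, the total excess squared error is at most $(\log n)^{Ck}$. The transition matrix is arbitrary, identifiability is not required, every Dirichlet prior is allowed, and the distribution of the signal in each state may be nonparametric. Polylogarithmic bounds also hold for maximum likelihood and for the smoothing probabilities. We then show that no estimator does better in order than $(\log n)^{k-2}$, so that the exponent has to be linear in the number of states. The upper bound rests on a zero-free region for products of random positive matrices.

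## 1. Introduction

A hidden Markov model (HMM) with finite state space describes observations $(Y_t)_{t\ge1}$ whose distribution switches between finitely many regimes, following an unobserved Markov chain $(X_t)_{t\ge1}$. The book of Cappé *et al.* [5] presents the theory and many applications. Such a model is usually fitted in order to say what happened at each date: which regime was active, whether a change occurred, what the level of the underlying signal was. When the parameter is known, these questions are answered by the smoothing distribution, that is, the conditional law of the hidden variables given the whole sample.

In this paper we determine the cost of learning the smoothing distribution when the number of states is unknown and nothing is assumed about the chain. We work with observations $Y_t=Z_t+W_t$, where $W_t$ is Gaussian noise and the signal $Z_t$ has a distribution depending on $X_t$. We begin with what is known.

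Frequentist analyses of smoothing proceed by estimating the parameter and then using the forgetting properties of the chain. This is the approach of De Castro *et al.* [8], of Sun and Cai [28] and Abraham *et al.* [1] for multiple testing, and of Gassiat *et al.* [11] for clustering. These works need a known number of states, an identifiable model and transition probabilities bounded from below. Gang *et al.* [10] study the estimation of $Z_t$ in a two-state version of our model, and Kaddouri and Ndaoud [21] allow slow mixing for two symmetric states. Pham *et al.* [24] treat overfitted Gaussian HMMs observed through independent short trajectories, and recover unconditional laws of the hidden variables. For the different problem of predicting the next observation, Han *et al.* [15] obtain the risk $O(\log n/n)$ with no mixing condition.

In the Bayesian literature, Moss and Rousseau [23] obtain rates for the smoothing probabilities when the number of states is known. Overfitted HMMs were first analysed by Gassiat and Rousseau [12], whose work is our starting point. They obtain concentration rates for the density of a few consecutive observations. They also identify the specific obstacle: nearly non-ergodic chains lie arbitrarily close to the true distribution. They exclude such chains by conditions on the prior, at the price of a slower rate for Dirichlet priors.

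With a single state, our problem is the empirical Bayes problem of Robbins [25]. There the total excess risk, or regret, is polylogarithmic by a theorem of Jiang and Zhang [20]. See Chen and Wu [7] and Hundrieser and Manole [16] for sharp rates, and Ignatiadis and Kankanala [17] for Dirichlet process posteriors. To our knowledge, no comparable bound was available uniformly over HMMs, even with two states.

The difficulty is that a good fit to the observations need not give a good smoother. The smoother is the gradient of a log density in $n$ variables, and close densities may have very different gradients. As an example, let one state carry no signal, and let a second state be visited in rare bursts of length of order $\log n$, at the limit of detection. Whether such bursts exist is a single bit of information. Yet getting this bit wrong costs a squared error of order $\log n$. With a third state one can form bursts of bursts, and the cost is multiplied again. It is not clear beforehand that this amplification cannot become polynomial in $n$.

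Theorem 1 shows that it cannot. Every HMM whose likelihood is not much smaller than the true one has almost the true smoothing distribution, in the sense that all conditional cumulants of the signal agree up to a polylogarithmic total error. Theorem 2 deduces that the posterior mean and the maximum likelihood smoother have regret at most $(\log n)^{Ck}$, uniformly over all HMMs with at most $k$ states. Theorem 3 gives the lower bound $(\log n)^{k-2}$. Thus the minimax regret is $(\log n)^{\Theta(k)}$. The upper bounds follow from a general result on products of random positive matrices, Theorem 4.

Our results are confined to bounded signals and Gaussian noise with known covariance. The constant $C$ that we obtain is large, and we do not determine the exact exponent.

Section 2 introduces the model and states Theorems 1, 2 and 3. Section 3 contains the general theorem, and Section 4 the proofs.

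## 2. Finite state space hidden Markov models

### 2.1. Model and notations

Fix $d\ge1$ and $B>0$, and let $\Gamma=\{z\in\mathbb R^d:|z|\le B\}$. A parameter is $\theta=(\mu,Q,G_1,\dots,G_k)$, where $\mu$ is a probability vector, $Q=(q_{ij})$ is a $k\times k$ transition matrix, and the $G_j$ are probability measures on $\Gamma$. Under $\mathbb P_\theta$, the chain $(X_t)$ has transition matrix $Q$ and $X_1\sim\mu$. Given the chain, the $Z_t$ are independent with laws $G_{X_t}$. We observe
$$Y_t=Z_t+W_t,\qquad t=1,\dots,n,$$
where the $W_t$ are i.i.d. $\mathcal N(0,I_d)$ and independent of $(X,Z)$.

Let $\Theta_k$ be the set of all such parameters. Let $\Theta_k^0$ be the subset on which $G_j=\delta_{\gamma_j}$ for all $j$; this is the usual Gaussian HMM with means $\gamma_j$. By adding states that are never visited, we regard $\Theta_{k_0}$ as a subset of $\Theta_k$ when $k_0\le k$.

Set $g_G(y)=\int e^{\langle z,y\rangle-|z|^2/2}\,G(dz)$. The density of $Y_{1:n}$ with respect to the law of pure noise is
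$$f_{n,\theta}(y_{1:n})=\sum_{x_1,\dots,x_n}\mu_{x_1}\prod_{t=1}^{n-1}q_{x_tx_{t+1}}\prod_{t=1}^n g_{G_{x_t}}(y_t),$$
and we write $\ell_n(\theta)=\log f_{n,\theta}(Y_{1:n})$. The array of derivatives of order $r$ in $y_{1:n}$,
$$\kappa^r_\theta=D^r\log f_{n,\theta}(Y_{1:n}),$$
is the array of all $(nd)^r$ joint cumulants of order $r$ of $Z_{1:n}$ given $Y_{1:n}$ under $\mathbb P_\theta$. In particular, $\kappa^1_\theta=E_\theta[Z_{1:n}\mid Y_{1:n}]$ is the optimal smoother. We denote by $\|\cdot\|$ the Euclidean norm of an array, with no normalization by $n$.

The regret of an estimator $\hat Z$ of $Z_{1:n}$, at the true parameter $\theta_0$, is
$$R_n(\hat Z,\theta_0)=E_{\theta_0}\|\hat Z-Z_{1:n}\|^2-E_{\theta_0}\|\kappa^1_{\theta_0}-Z_{1:n}\|^2=E_{\theta_0}\|\hat Z-\kappa^1_{\theta_0}\|^2.$$

Unless stated otherwise, the positive constants $c$ and $C$ may depend on $k,r,d,B$ and the prior, but not on $n$ or $\theta_0$. The same applies to the words "for $n$ large enough". We set
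$$\lambda_n=(\log n)^{d+2},\qquad c_d=61(d+2)^2.$$

### 2.2. The likelihood determines the smoothing distribution

**Theorem 1.** *Let $k,r\ge1$. For $n$ large enough and all $\theta_0\in\Theta_k$, the following holds with $\mathbb P_{\theta_0}$-probability at least $1-n^{-2}$. Every $\theta\in\Theta_k$ such that $\ell_n(\theta)\ge\ell_n(\theta_0)-\lambda_n$ satisfies*
$$\|\kappa_\theta^r-\kappa^r_{\theta_0}\|\le(\log n)^{c_dkr}.\tag{1}$$

Theorem 1 is proved in Section 4.1, using Theorem 4. The true chain may be reducible, periodic or nonstationary, and $\theta_0$ may depend on $n$. The parameters $\theta$ in the statement need not be close to $\theta_0$, and their hidden chains may be nearly non-ergodic.

### 2.3. Bayesian recovery of the signal

Let $\Pi_k$ be a prior on $\Theta_k$. We use the following assumptions.

- **A1.** The rows of $Q$ are independent, with densities at least $c\prod_j u_j^{\alpha-1}$ on the simplex, for some $\alpha\ge1$. The vector $\mu$ is a function of $Q$ with $\min_j\mu_j\ge c\min_{i,j}q_{ij}$. The $G_j$ are i.i.d. and independent of $Q$.
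- **A2.** $G_j=\delta_{\gamma_j}$, where $\gamma_j$ has a density bounded away from zero on $\Gamma$.

For nonparametric signals, A2 is replaced by

- **A2bis.** $G_j$ is a Dirichlet process whose base measure has a density bounded away from zero on $\Gamma$.

Assumption A1 holds for Dirichlet rows with any positive parameters, and with either a fixed positive $\mu$ or the stationary one. For a prior $\Pi$, we write $\mathbb P^\Pi(\cdot\mid Y_{1:n})$ for the joint posterior of $\theta$ and the hidden variables. The posterior mean of the signal is $\hat Z^\Pi=\int\kappa_\theta^1\,\mathbb P^\Pi(d\theta\mid Y_{1:n})$.

**Theorem 2.** *Let $\Pi=\Pi_k$ satisfy A1. Assume either A2 and $\theta_0\in\Theta_k^0$, or A2bis and $\theta_0\in\Theta_k$. Then, for $n$ large enough,*
$$E_{\theta_0}\mathbb P^\Pi\big[\|\kappa^r_\theta-\kappa^r_{\theta_0}\|>(\log n)^{c_dkr}\mid Y_{1:n}\big]\le2n^{-2}\tag{2}$$
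*and*
$$R_n(\hat Z^\Pi,\theta_0)\le2(\log n)^{2c_dk}.\tag{3}$$
*The bound (3) also holds for $\kappa^1_{\hat\theta}$, where $\hat\theta$ is a maximum likelihood estimator over $\Theta_k^0$ or $\Theta_k$ respectively.*

*If no upper bound on the number of states is known, let $\Pi=\sum_{m\ge1}w_m\Pi_m$, with each $\Pi_m$ as above and $w_m\propto\exp\{-m(\log n)^{d+3/2}\}$. Then (2) and (3) hold with $k$ the true number of states.*

When the true HMM is in $\Theta_k^0$, the posterior also recovers the probabilities of events.

**Corollary 1.** *Under the assumptions of Theorem 2, let $\theta_0\in\Theta_k^0$, $l\ge1$ and $\Delta>0$. Let $A\subset(\mathbb R^d)^l$ be a Borel set whose boundary is at distance at least $\Delta$ from every $l$-tuple of true means. Then, for $n$ large enough,*
$$E_{\theta_0}\sum_{t=1}^{n-l+1}\Big(\mathbb P^\Pi[Z_{t:t+l-1}\in A\mid Y_{1:n}]-\mathbb P_{\theta_0}[Z_{t:t+l-1}\in A\mid Y_{1:n}]\Big)^2\le(\log n)^C,$$
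*where $C$ and the threshold on $n$ may also depend on $l$ and $\Delta$.*

With $l=1$, the corollary covers the probability of each regime and the local false discovery rates of [1, 28]. With $l=2$ and $A=\{|z-z'|>h\}$, it covers the probability of a change at time $t$. Up to logarithms, these quantities are learned at the rate $n^{-1/2}$ in root mean square over $t$, although the model is overfitted.

### 2.4. A lower bound: the exponent grows with the number of states

Let $R_n^*(k)=\inf_{\hat Z}\sup_{\theta_0\in\Theta_k^0}R_n(\hat Z,\theta_0)$.

**Theorem 3.** *Let $k\ge2$. Then $R_n^*(k)\ge c(\log n)^{k-2}$ for $n$ large enough. Moreover, $R^*_n(k)\ge c(\log n)^{k-1}$ for infinitely many $n$, even if the supremum is restricted to stationary irreducible chains.*

By a formula of Verdú [29], the integral of the regret over signal-to-noise ratios is a Kullback–Leibler divergence, up to normalization. The large regret in Theorem 3 occurs in a narrow window of such ratios, across which a nested pattern of bursts becomes detectable. Each level of nesting uses one more state and divides the width of the window by $\log n$. The mechanism at one level is related to the singular exponents found by Derrida and Hilhorst [9] for products of random $2\times2$ matrices.

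## 3. A general theorem

The result of this section concerns arbitrary, time-inhomogeneous products of positive matrices. It does not assume that the data come from the model.

For $1\le t\le n$ and $x,y\in\{1,\dots,k\}$, let $\nu_{t,x,y}$ be a positive measure on $\Gamma$. For $w\in\mathbb R^d$, define the $k\times k$ matrix
$$M_t(w)_{xy}=\int e^{\langle z,w\rangle}\,\nu_{t,x,y}(dz).$$
We make one assumption, which involves a real number $\lambda$.

- **C1.** $\lambda\ge\log n$, and every $\nu_{t,x,y}$ has total mass in $[e^{-\lambda},e^\lambda]$.

For nonzero, nonnegative row vectors $u,u'$, set
$$\Psi_{u,u'}(w_{1:n})=\log\frac{u\,M_1(w_1)\cdots M_n(w_n)\mathbf 1}{u'M_1(w_1)\cdots M_n(w_n)\mathbf 1}.$$

**Theorem 4.** *Assume C1, with $\lambda$ large enough in terms of $k,r,d,B$. If $W_1,\dots,W_n$ are i.i.d. $\mathcal N(0,I_d)$, then*
$$\mathbb P\Big[\sup_{u,u'}\|D^r\Psi_{u,u'}(W_{1:n})\|>\lambda^{30kr}\Big]\le e^{-\lambda}.$$

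Assumption C1 only gives a deterministic forgetting time that is exponential in $\lambda$. The content of Theorem 4 is that noise makes the sensitivity polynomial in $\lambda$. This is in the spirit of the rounding of phase transitions by random fields, see Imry and Ma [18].

Several ideas in the proof have precedents. Powers of $\log n$ that are linear in the width, obtained by an induction on collisions, occur in the theory of branching programs: see Brody and Verbin [4], Steinberger [27] and Chattopadhyay *et al.* [6]. Those results concern probabilities of events, whereas we need ratios of partition functions. The tubes of Lemma 5 are a quantitative form of the decomposition of inhomogeneous chains described by Sonin [26]. Rotating the noise towards an independent copy is a classical device, used for instance by Kane [22].

## 4. Proofs

We write $(s,t]=\{s+1,\dots,t\}$, and $\Omega_n=\{\max_{t\le n}|Y_t|\le\log n\}$. Uniformly in $\theta_0$, we have $\mathbb P_{\theta_0}(\Omega_n^c)=o(n^{-2})$.

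### 4.1. Proof of Theorem 1

We use a version of the moment matching argument of Ghosal and van der Vaart [13].

**Lemma 1.** *For $\lambda$ large enough, there is a set $\mathcal G_\lambda$ of at most $\exp(C\lambda^{d+1})$ probability measures on $\Gamma$, each with at most $C\lambda^d$ atoms, with the following property. For every probability measure $G$ on $\Gamma$, some $G'\in\mathcal G_\lambda$ satisfies*
$$|\partial^\beta g_{G'}(y)-\partial^\beta g_G(y)|\le e^{-\lambda}g_G(y),\qquad|y|\le\lambda,\ |\beta|\le r.$$

*Proof.* For $|y|\le\lambda$ we have $g_G(y)\ge e^{-B\lambda-B^2/2}$. On $\Gamma$, the function $z\mapsto e^{\langle z,y\rangle}$ is within $e^{-(B+2)\lambda}$ of its Taylor polynomial of degree $m=\lceil C\lambda\rceil$. By Carathéodory's theorem, some probability measure with at most $C\lambda^d$ atoms gives the same integral as $G$ to all the functions $z^\beta e^{-|z|^2/2}$ with $|\beta|\le m+r$. Round its atoms and weights to precision $e^{-C\lambda}$. ∎

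For an interval $I$, let $f_\theta(I)=f_{|I|,\theta}((Y_t)_{t\in I})$, with $f_\theta(\emptyset)=1$. We first show that, with probability $1-o(n^{-2})$, the event $\Omega_n$ holds and
$$f_\theta((s,t])\le e^{\lambda_n}\frac{f_{\theta_0}((0,t])}{f_{\theta_0}((0,s])}\qquad\text{for all }\theta\in\Theta_k,\ 0\le s<t\le n.\tag{4}$$
Replace $\mu$ by the uniform law. Round the entries of $Q$ up to multiples of $1/(kn)$ and renormalize the rows. Replace each $G_j$ by its approximation in $\mathcal G_{2\log n}$. On $\Omega_n$, these changes divide $f_\theta(I)$ by at most a constant, and they leave at most $\exp\{C(\log n)^{d+1}\}$ parameters. For each of them, $f_\theta((s,t])f_{\theta_0}((0,s])/f_{\theta_0}((0,t])$ has expectation $1$. Markov's inequality and a union bound give (4).

We now place $\theta$ and $\theta_0=(\mu^0,Q^0,G^0_1,\dots,G_k^0)$ side by side in a single model with $2k$ states. Let $\delta=e^{-5\lambda_n}$. Let $G'_j\in\mathcal G_{5\lambda_n}$ approximate $G_j$, and let $\theta'=(\mu,Q,G_1',\dots,G_k')$. Choose a $2k\times2k$ matrix
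$$\bar Q=\begin{pmatrix}Q&0\\0&Q^0\end{pmatrix}+E,\qquad\delta\le E_{xy}\le2\delta,$$
such that the entries of the upper left block of $\bar Q$ are multiples of $\delta$, and $E_{xy}=\delta$ outside this block. Set
$$\bar M(y)=\operatorname{diag}\big(g_{G'_1}(y),\dots,g_{G'_k}(y),g_{G^0_1}(y),\dots,g_{G^0_k}(y)\big)\,\bar Q.$$
As $\theta$ ranges over $\Theta_k$, there are at most $\exp(C\lambda_n^{d+1})$ different functions $\bar M$.

Conditionally on $Z_{1:n}$, the matrices $M_t(w)=\bar M(Z_t+w)$ satisfy C1 with $\lambda=\lambda_n^{d+2}$. Let $u=(\mu,0)$ and $u'=(0,\mu^0)$, and define
$$h(y_{1:n})=u\bar M(y_1)\cdots\bar M(y_n)\mathbf 1,\qquad h_0(y_{1:n})=u'\bar M(y_1)\cdots\bar M(y_n)\mathbf 1.$$
By Theorem 4 and a union bound, with probability at least $1-e^{-\lambda/2}$,
$$\|D^r\log h(Y_{1:n})-D^r\log h_0(Y_{1:n})\|\le\lambda^{60kr}\qquad\text{for all }\theta\in\Theta_k.\tag{5}$$

It remains to compare $h$ with $f_{n,\theta}$. Expand $h$ according to the set of times at which $E$ is used. The empty set contributes $f_{n,\theta'}$. A set of $m\ge1$ times cuts the sample into $m+1$ intervals, the last one possibly empty. Each use of $E$ costs at most $2\delta$ and restarts the chain in one of $2k$ states. Apply (4) on each interval. The ratios telescope, so that at $Y_{1:n}$,
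$$0\le h-f_{n,\theta'}\le e^{\lambda_n}\big[(1+4k\delta e^{\lambda_n})^n-1\big]f_{n,\theta_0}\le Cne^{-3\lambda_n}f_{n,\theta_0}.\tag{6}$$
If $\ell_n(\theta)\ge\ell_n(\theta_0)-\lambda_n$, the right-hand side is at most $Cne^{-2\lambda_n}f_{n,\theta}$.

The function $h-f_{n,\theta'}$ is the Laplace transform of a positive measure on $\Gamma^n$. Hence each of its partial derivatives of order at most $r$ is bounded by $C$ times its value. Lemma 1, applied to each path $x_{1:n}$, gives $|\partial^\beta f_{n,\theta'}-\partial^\beta f_{n,\theta}|\le Cn\delta f_{n,\theta}$ on $\Omega_n$, for $|\beta|\le r$. Therefore, at $Y_{1:n}$,
$$\Big|\frac{\partial^\beta h}{h}-\frac{\partial^\beta f_{n,\theta}}{f_{n,\theta}}\Big|\le e^{-\lambda_n},\qquad|\beta|\le r.$$
These ratios are bounded moments, and cumulants are fixed polynomials in moments. Thus
$$\|D^r\log h(Y_{1:n})-\kappa^r_\theta\|\le Cn^{r/2}e^{-\lambda_n}\le1.$$
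The same argument compares $h_0$ with $f_{n,\theta_0}$. Together with (5), this proves (1). ∎

### 4.2. Proof of Theorem 2 and Corollary 1

We claim that, on $\Omega_n$,
$$\int e^{\ell_n(\theta)-\ell_n(\theta_0)}\,\Pi_k(d\theta)\ge\exp\{-C(\log n)^{d+1}\}.\tag{7}$$
By A1, with prior probability at least $cn^{-\alpha k^2}$ we have $q_{ij}\ge(1-1/n)q^0_{ij}+1/(2kn)$ for all $i,j$. In that case $\mu_j\ge c/n$ for all $j$. So it suffices to show that the event
$$g_{G_j}(y)\ge(1-1/n)\,g_{G_j^0}(y)\qquad\text{for all }|y|\le\log n$$
has prior probability at least $\exp\{-C(\log n)^{d+1}\}$.

Under A2, this event holds as soon as $|\gamma_j-\gamma_j^0|\le n^{-2}$. Under A2bis, let $G'\in\mathcal G_{2\log n}$ approximate $G^0_j$, and let $m\le C(\log n)^d$ be its number of atoms. In the stick-breaking representation of $G_j$, require the first $m$ atoms and the first $m$ stick fractions to be within $n^{-C}$ of those of $G'$. This implies the event when $C$ is large. These are $2m$ independent requirements, each of probability at least a fixed power of $1/n$. This proves (7).

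By (7), the posterior mass of $\{\ell_n(\theta)<\ell_n(\theta_0)-\lambda_n\}$ is at most $e^{-\lambda_n/2}$ on $\Omega_n$. Theorem 1 then gives (2). Since $\|\kappa^1_\theta-\kappa^1_{\theta_0}\|^2\le4B^2n$, Jensen's inequality gives (3). For maximum likelihood, apply Theorem 1 to $\hat\theta$.

Consider now the prior $\sum_mw_m\Pi_m$. On $\Omega_n$, its integrated likelihood ratio is at least $w_k\exp\{-C(\log n)^{d+1}\}$. The contribution of $\{m>k\}$ to this ratio has expectation at most $2w_{k+1}$. The contribution of $\{\ell_n(\theta)<\ell_n(\theta_0)-\lambda_n\}$ is at most $e^{-\lambda_n}$. Both sets therefore have expected posterior mass $o(n^{-2})$, and Theorem 1 applies on their complement. This proves Theorem 2.

We turn to Corollary 1. Let $\psi$ be a polynomial on $(\mathbb R^d)^l$ with bounded degree and coefficients. Then $E_\theta[\psi(Z_{t:t+l-1})\mid Y_{1:n}]$ is a polynomial in the conditional cumulants of $Z_{t:t+l-1}$. These cumulants are bounded, and each is used for at most $l$ values of $t$. So (2) yields the bound of the corollary with $\psi$ in place of $\mathbf 1_A$.

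Denote the $l$-tuples of true means by $a_i$ when they lie in $A$, and by $b_j$ otherwise. Then $|a_i-b_j|\ge\Delta$. Define
$$v(z)=\prod_i\Big(1-\prod_j\frac{\langle z-b_j,a_i-b_j\rangle}{|a_i-b_j|^2}\Big),\qquad\psi_1=1-3v^2+2v^3,$$
$$\psi_2(z)=\prod_i|z-a_i|^2\prod_j|z-b_j|^2.$$
On $\Gamma^l$ we have $|v|\le C\prod_i|z-a_i|$ and $|1-v|\le C\prod_j|z-b_j|$. Moreover $|1-\psi_1|\le Cv^2$ and $|\psi_1|\le C(1-v)^2$. A point of $A$ is at distance at least $\Delta$ from every $b_j$, and a point outside $A$ is at distance at least $\Delta$ from every $a_i$. Hence $|\mathbf 1_A-\psi_1|\le C\psi_2$ on $\Gamma^l$. Since $\psi_2(Z_{t:t+l-1})=0$ almost surely under $\mathbb P_{\theta_0}$, the bounds for $\psi_1$ and $\psi_2$ give the bound for $A$. ∎

### 4.3. Proof of Theorem 3

Only the first coordinate is used, so we take $d=1$. A *pattern* is a transition matrix together with a label $\zeta(x)\in\{0,1\}$ for each state $x$. At level $s\le s_0:=\min(1,B^2)$, it produces the observations $Y_t=\sqrt s\,\zeta(X_t)+W_t$.

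Let $\mathbb P_0$ be the law of pure noise, and let $\|\cdot\|_p$ be the norm of $L^p(\mathbb P_0)$. Let $L_t^x(s)$ be the likelihood ratio of $Y_{1:t}$ with respect to $\mathbb P_0$ when $X_1=x$. By Jensen's inequality, $\|L_t^x(s)\|_p$ is nondecreasing in $t$. It is also nondecreasing in $s$, since a lower level is obtained by rescaling and adding noise. By the Markov property and Minkowski's inequality, $\max_x\|L_t^x(s)\|_p$ is submultiplicative in $t$.

**Lemma 2.** *For each $m\ge1$ there are $p\in(1,2]$ and $K\ge2$ with the following property. For every integer $A\ge2$ there is $C_A$ such that, for all large $N$, one can find an irreducible pattern with $m$ states, an integer $T\le N^{3m}$, and levels*
$$1/C_A\le s_-<s_+\le s_0,\qquad s_+-s_-\le C_A(\log N)^{1-m},$$
*for which:*

*(a) $\|L^x_{AT}(s_-)\|_p\le K$ and $\|L_T^x(s_+)\|_p\le K$ for all $x$;*

*(b) some event $H$, depending on $Y_{1:T}$, has probability at least $\mathbb P_0(H)+1/K$ at level $s_+$, whatever the initial state.*

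We first deduce the theorem. Count the occurrences of $H$ in $h$ consecutive windows of length $T$. By (b) and the Azuma–Hoeffding inequality, this gives a test of $\mathbb P_0$ against the pattern at level $s_+$, from any initial state, with
$$\text{both error probabilities at most }\exp\{-h/(2K^2)\}.\tag{8}$$

Take $m=k$, start the pattern from its stationary law, and let $n=AT$. Let $J$ be a fair bit that selects either pure noise or the pattern, and let $I(s)$ be the mutual information between $J$ and $Y_{1:n}$ at level $s$.

At $s_-$, the likelihood ratio $L$ satisfies $\|L\|_p\le K$. Choose $K_1$ with $K^pK_1^{1-p}\le1/2$. Then $E_0\min(L,1)\ge E_0[L;L\le K_1]/K_1\ge1/(2K_1)$. Hence $I(s_-)\le\log2-c$, where $c$ does not depend on $A$. By (8) and Fano's inequality, $I(s_+)\ge\log2-c/2$ once $A$ is fixed large enough. So $I'(s)\ge c(\log N)^{k-1}$ for some $s\in(s_-,s_+)$.

Guo *et al.* [14] prove that, for a bounded random vector $\xi$,
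$$\frac{d}{ds}I(\xi;\sqrt s\,\xi+W)=\tfrac12E\|\xi-E[\xi\mid\sqrt s\,\xi+W]\|^2.$$
Apply this to the sequence of labels, with and without conditioning on $J$. We obtain
$$2sI'(s)=E\|Z_{1:n}-E[Z_{1:n}\mid Y_{1:n}]\|^2-E\|Z_{1:n}-E[Z_{1:n}\mid Y_{1:n},J]\|^2.$$
The right-hand side is at most the average regret of any estimator over the two models. Thus $R_n^*(k)\ge c(\log N)^{k-1}\ge c(\log n)^{k-1}$. Since $R^*_n(k)\le B^2n$, the values of $n$ so obtained tend to infinity with $N$. This proves the second assertion.

For an arbitrary large $n$, take $m=k-1$ and $N=\lfloor n^{1/(4k)}\rfloor$. Start in a state of the pattern, and add an absorbing state with label $0$. It is entered with probability $1/U$ at each step, where
$$U=\frac{AT}{2\log K}.$$
We take $A$ large enough that $U\ge2$. By (a),
$$\|L_v^x(s_-)\|_p\le Ke^{v/(2U)}\qquad\text{for all }v.\tag{9}$$
The lifetime $V$ of the pattern is geometric with mean $U$, and $Ee^{V/(2U)}\le3$. So the likelihood ratio at $s_-$ has norm at most $3K$. At $s_+$, use (8) with $h=\lfloor\sqrt A\rfloor$. The pattern survives these windows with probability at least $1-2\log K/\sqrt A$. The preceding argument now gives $R^*_n(k)\ge c(\log n)^{k-2}$. ∎

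**Proof of Lemma 2.** For $m=1$, take one state with label $1$, and $p=2$, $T=1$, $s_+=s_0$, $s_-=s_0/A$, $H=\{Y_1>0\}$.

Assume the lemma for $m$, with constants $p$ and $K$. Fix an integer $A\ge96K^2\log K/(p-1)$, and take the corresponding pattern. Constants below may depend on $p,K,A$, but not on $N$. Define $U$ as above, and let $\varepsilon=1/(NU)$.

Add a state $0$ with label $0$. From $0$, the new chain jumps to a fixed old state with probability $\varepsilon$, and otherwise stays. From an old state, it jumps to $0$ with probability $1/U$, and otherwise follows the old pattern. An excursion away from $0$ thus has a geometric length $V$ with mean $U$. Let $\Lambda_t^x$ denote the new likelihood ratios, and $\Lambda_t=\Lambda^0_t$.

Let $p'=1+(p-1)/(2A)$. Hölder's inequality gives $\|L\|_{p'}\le\|L\|_p^{1/A}$ for any likelihood ratio $L$. So, by (a), $\|L_v^x(s)\|_{p'}\le Ke^{v/(2U)}$ for all $s\le s_+$. Decomposing at the first visit to $0$, we get
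$$\max_x\|\Lambda^x_t\|_{p'}\le3K\|\Lambda_t\|_{p'},\qquad s\le s_+.\tag{10}$$

*A detection time.* Let $S=\inf\{t:\Lambda_t>2\}$. For a small constant $b>0$, let
$$T'(s)=\inf\{t:\mathbb P_0(S\le t)\ge b\}.$$
Given the past, $\Lambda_t=\Lambda_{t-1}(1-w+we^{\sqrt sY_t-s/2})$ for some $w\in[0,1]$. On $\{S\ge t\}$, the level $2$ is therefore crossed exactly when $Y_t$ exceeds some $y_*\ge0$, and then $\Lambda_t\le2e^{Y_t-y_*}$. Since $E_0[e^{2(Y_t-y_*)}\mid Y_t>y_*]$ is bounded over $y_*\ge0$, we have $E_0[\Lambda_S^{p'};S\le t]\le C\,\mathbb P_0(S\le t)$. Restarting at time $S$ and using (10), we find for $t<T'(s)$ that
$$E_0\Lambda_t^{p'}\le4+Cb\,E_0\Lambda_t^{p'}.$$
Fix $b$ with $Cb\le1/2$. One more step multiplies the norm by at most a constant. So, for some constant $K'$,
$$\max_x\|\Lambda_t^x\|_{p'}\le K'\qquad\text{for }t\le T'(s),\ s\le s_+.\tag{11}$$

Under the new pattern started at $0$, the event $\{S\le t\}$ has probability at least $2\mathbb P_0(S\le t)$ and at most $\mathbb P_0(S\le t)+\varepsilon t$. Hence $T'(s)\ge bNU$. From any initial state, $X_{T'(s)+1}=0$ with probability $1-o(1)$ as $N\to\infty$. When $T'(s)$ is finite, apply the event $\{S\le T'(s)\}$ to the second half of a window of length $2T'(s)$. This gives property (b) at level $s$, with gap $b/2$.

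*The detection time at $s_-$.* We show that
$$T'(s_-)\ge cUN^p.\tag{12}$$
Switch off the signal in the excursions, one starting date after the other. This gives the telescoping identity
$$\Lambda_t-1=\varepsilon\sum_{i=1}^{t-1}\mathbb P(X_i=0)\,E_V\big[(L_{(i,i+V]}-1)\,\Lambda_{(i+V,t]}\big].$$
Here a subscript indicates the observations used, and intervals are truncated at $t$. Fix $V=v$. The terms whose index $i$ lies in a given class modulo $v$ are reverse martingale differences under $\mathbb P_0$. By (9), each has norm at most $2Ke^{v/(2U)}\|\Lambda_t\|_p$.

For martingale differences and $1\le p\le2$, von Bahr and Esseen [2] prove that $E|\sum_iD_i|^p\le2\sum_iE|D_i|^p$. Summing over the $v$ classes, we get for $t\ge U$,
$$\|\Lambda_t-1\|_p\le C\varepsilon\,E\big[V(1+t/V)^{1/p}e^{V/(2U)}\big]\|\Lambda_t\|_p\le\frac CN\Big(\frac tU\Big)^{1/p}\|\Lambda_t\|_p.$$
For $t=\lfloor cUN^p\rfloor$ with $c$ small, this implies $\|\Lambda_t-1\|_p<b$. Doob's inequality gives (12).

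*The detection time at $s_+$.* We show that, for large $N$,
$$T'(s_+)\le UN^{(1+p)/2}.\tag{13}$$
Let $h=\lceil6K^2\log N\rceil$, so that the errors in (8) are at most $N^{-3}$. Cut time into stretches of length $\lceil U\rceil+hT$, and apply the test to the last $hT$ observations of each. Given the past, the chain is in an excursion at the first of these dates with probability at least $c/N$. By the choice of $A$, it remains in that excursion to the end of the stretch with probability at least $e^{-2hT/U}\ge cN^{-(p-1)/4}$.

Over $\lceil N^{1+(p-1)/3}\rceil$ stretches, some test therefore rejects with probability tending to $1$. Under $\mathbb P_0$, this has probability tending to $0$. By (11) and Hölder's inequality, the total length of the stretches exceeds $T'(s_+)$. Each stretch has length at most $CU\log N$, so (13) follows.

*Conclusion.* Let $A'\ge2$ be any integer, and let $g=\lfloor(p-1)\log N/(4\log A')\rfloor$. Divide $[s_-,s_+]$ into $g$ equal parts, with endpoints $s^0<\dots<s^g$. By (12) and (13), $T'(s^0)>A'^{\,g}T'(s^g)$ for large $N$. Let $i$ be the largest index with $T'(s^i)>A'^{\,g-i}T'(s^g)$. Then $i<g$, and
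$$T'(s^i)>A'T'(s^{i+1}),\qquad2T'(s^{i+1})\le2UN^2\le N^{3(m+1)}.$$
Take $s^i$ and $s^{i+1}$ as the new levels, and $2T'(s^{i+1})$ as the new time. By (11) and submultiplicativity, the lemma holds for $m+1$ with the constants $p'$ and $\max(K'^2,2/b)$. These do not depend on $A'$. ∎

### 4.4. Proof of Theorem 4

Throughout, $\lambda$ is large, and we use $n\le e^\lambda$. Let $W'$ be an independent copy of $W$. For complex $\varphi$, write
$$M_t(\varphi)=M_t(W_t\cos\varphi+W'_t\sin\varphi).$$
For a nonempty interval $I$, let $M_I(\varphi)$ be the ordered product over $t\in I$. For real $\varphi$, these matrices are positive and their joint law does not depend on $\varphi$. We call $I$ *$\rho$-regular* if no entry of $M_I(\varphi)$ vanishes for $|\varphi|<\rho$.

The event $\mathcal E=\{\max_t(|W_t|\vee|W'_t|)\le\lambda\}$ has probability at least $1-e^{-2\lambda}$. On $\mathcal E$, the following facts hold.

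- For $|\varphi|\le1$, the entries of $M_I(\varphi)$ are at most $e^{C\lambda n}$ in modulus.
- For real $\varphi$, they are at least $e^{-C\lambda n}$. The ratio of any two of them is at most $e^{C\lambda}$, as one sees from the first and last factors.
- Singletons are $\lambda^{-2}$-regular, since the integrand defining $M_t(\varphi)_{xy}$ then has argument $O(1/\lambda)$.

The main step is the following proposition.

**Proposition 1.** *With probability at least $1-C\lambda^4e^{-2\lambda}$, the event $\mathcal E$ holds and $(0,n]$ is $\lambda^{-24k-2}$-regular.*

We need two lemmas of complex analysis.

**Lemma 3.** *Let $K\ge1$. Let $f$ be holomorphic on $\{|\varphi|<\rho\}$, with $|f|\le e^{K\lambda}$. Assume that $|f|\le K\lambda$ on $[-\rho/2,\rho/2]$, outside a set of measure at most $\rho/\lambda^2$. Then $|f'|\le C_K\lambda^2/\rho$ for $|\varphi|\le\rho/\lambda$.*

*Proof.* Rescale so that $\rho=2$. The Taylor polynomial $p$ of degree $D=\lceil2K\lambda\rceil$ satisfies $|f-p|\le1$ on the unit disc. We use two classical inequalities for polynomials of degree $D$ [3, Section 5.1]. By Remez's inequality, a bound that holds on $[-1,1]$ outside a set of measure $s\le1$ holds on all of $[-1,1]$ after multiplication by $Ce^{CD\sqrt s}$. By Bernstein's inequality, $|p(\varphi)|\le e^{2D|\varphi|}\max_{[-1,1]}|p|$. Together they give $|f|\le C_K\lambda$ for $|\varphi|\le4/\lambda$. Cauchy's estimate concludes the proof. ∎

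**Lemma 4.** *On $\mathcal E$, the following holds for $\rho\le1$.*

*(i) If $I$ is $\rho$-regular, then $\log\big(M_I(\varphi)_{xy}/M_I(\varphi)_{11}\big)$ has derivative at most $\lambda^3/\rho$ in modulus for $|\varphi|\le\rho/\lambda^3$.*

*(ii) A union of $m$ consecutive $\rho$-regular intervals is $\rho/(m\lambda^3)$-regular.*

*Proof.* By the Borel–Carathéodory inequality, the logarithms of the entries are at most $C\lambda n\le e^{2\lambda}$ in modulus for $|\varphi|\le\rho/2$. On the real axis, their differences are at most $C\lambda$. Lemma 3 gives (i). For (ii), divide each of the $m$ factors by its $(1,1)$ entry. For $|\varphi|<\rho/(m\lambda^3)$, all entries then have argument in $[-1/m,1/m]$. Each entry of the product is a sum of nonzero terms with argument in $[-1,1]$, so it does not vanish. ∎

Let us deduce Theorem 4 from Proposition 1. Put $L=\lambda^{24k+5}$ and $f(\varphi)=\Psi_{u,u'}(W\cos\varphi+W'\sin\varphi)$. On the event of the proposition, apply Lemma 4(i). For $|\varphi|\le1/(4L)$, the quantity $uM_{(0,n]}(\varphi)\mathbf 1/M_{(0,n]}(\varphi)_{11}$ equals its value at $0$ times a factor within $1/2$ of $1$. So $f$ is holomorphic there, with $|f-f(0)|\le2$. Hence, for all $u,u'$,
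$$|f^{(r)}(0)|\le2\,r!\,(4L)^r.\tag{14}$$

Given $W$, the derivative $f^{(r)}(0)$ is a polynomial $p(W')$ of degree at most $r$, whose homogeneous part of degree $r$ is $D^r\Psi_{u,u'}(W)[W',\dots,W']$. Projecting on the Hermite polynomials of degree $r$ gives $\|p\|_2\ge\|D^r\Psi_{u,u'}(W)\|$. Gaussian polynomials of degree at most $r$ satisfy $\|p\|_4\le3^{r/2}\|p\|_2$ [19, Theorem 5.10]. By the Paley–Zygmund inequality, $|p|\ge\|p\|_2/2$ with probability at least $9^{-r}/2$.

So if $\|D^r\Psi_{u,u'}(W)\|>\lambda^{30kr}$ for some $u,u'$, then (14) fails with conditional probability at least $9^{-r}/2$. The event in Theorem 4 therefore has probability at most $C\lambda^4e^{-2\lambda}\le e^{-\lambda}$. ∎

It remains to prove Proposition 1. We use an induction on the number of trajectories that can stay apart, which we measure by minors. For a stochastic matrix $P$ and $1\le j\le k$, set
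$$\omega_j(P)=\max_{|S|=j}\sum_{|S'|=j}|\det P_{S,S'}|.$$
Bounding determinants by permanents, we see that the sum is at most the probability that $j$ independent steps from the points of $S$ end at distinct states. For a positive matrix $A$ and a positive vector $\beta$, let $A^\beta$ be the stochastic matrix with entries $A_{xy}\beta_y/(A\beta)_x$. Define
$$\tau_j(A)=\sup_\beta\omega_j(A^\beta).$$
Then $\tau_1=1$, and we put $\omega_{k+1}=\tau_{k+1}=0$.

Both $\omega_j$ and $\tau_j$ take values in $[0,1]$. They are submultiplicative, by the Cauchy–Binet formula and the identity $(AA')^\beta=A^{A'\beta}A'^\beta$. The coefficient $\tau_j$ is unchanged when $A$ is multiplied on either side by a positive diagonal matrix. Since $\beta_y/(A\beta)_x\le1/A_{xy}$, we also have
$$\tau_j(A)\le C\,\frac{\max_{|S|=|S'|=j}|\det A_{S,S'}|}{(\min_{x,y}A_{xy})^j}.\tag{15}$$

The next lemma is deterministic. We write $P_{s:t}=P_s\cdots P_t$.

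**Lemma 5.** *There is $\eta=\eta(k)\in(0,1/4)$ such that the following holds for $1\le j\le k$, any $K\ge1$, and $\lambda$ large in terms of $k$ and $K$. Let $P_1,\dots,P_N$ be stochastic matrices with entries at least $e^{-K\lambda}$, such that*
$$\omega_j(P_{1:N})\ge1-2\eta,\qquad\omega_{j+1}(P_i)\le\eta\quad(1\le i\le N).$$
*Let $P_i(\varphi)_{xy}=(P_i)_{xy}e^{H_i(x,y;\varphi)}$. Assume that the $H_i$ are holomorphic on a disc, real on the real axis, zero at a real point $\varphi_0$ of the disc, and bounded by $\lambda^{-3}$.*

*Then there are holomorphic functions $F_i^a$, for $1\le a\le j$ and $0\le i\le N$, which vanish at $\varphi_0$ and are bounded by $N$, such that $\Delta(\varphi)=\max_{i,a,b}|F_i^a(\varphi)-F_i^b(\varphi)|$ has the following properties.*

*(i) For real $\varphi$, $\tau_j(P_{1:N}(\varphi))\le e^{C\lambda-\Delta(\varphi)}$, where $C$ depends only on $k$ and $K$.*

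*(ii) If $\Delta(\varphi)\le\lambda^{-3/2}$, then no entry of $P_{1:N}(\varphi)$ vanishes.*

We prove this lemma at the end of the section.

**Proof of Proposition 1.** Let $\bar\tau_j(I)=E\,\tau_j(M_I(0))$. By independence, $\bar\tau_j$ is submultiplicative over consecutive intervals. Put $\rho_j=\lambda^{-2-24(k+1-j)}$, and consider the statement

$(\mathrm H_j)$: *every singleton, and every interval $I$ with $\bar\tau_j(I)>e^{-4\lambda}$, is $\rho_j$-regular.*

On $\mathcal E$, $(\mathrm H_{k+1})$ holds. Since $\bar\tau_1=1$, $(\mathrm H_1)$ is the desired conclusion. We show that, on $\mathcal E$ and outside an event of probability $C\lambda^4e^{-2\lambda}$, $(\mathrm H_{j+1})$ implies $(\mathrm H_j)$.

Write $\rho=\rho_{j+1}$ and $\sigma=\rho/\lambda^{10}$. Call an interval $J$ *good* if
$$\operatorname{Leb}\{\varphi\in[-\sigma,\sigma]:\tau_j(M_J(\varphi))<1-\eta\}\le\sigma/\lambda^4.$$
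Subintervals of a good interval are good.

*Step 1: cutting into good intervals.* Let $\varepsilon=\eta/(6\lambda^4)$, and let $\bar\tau_j(I)>e^{-4\lambda}$. Remove from the left of $I$ successive minimal intervals with $\bar\tau_j<1-\varepsilon$. By submultiplicativity, there are at most $4\lambda/\varepsilon$ of them. So $I$ is a union of at most $C\lambda^5$ deterministic pieces, each a singleton or an interval $J$ with $\bar\tau_j(J)\ge1-\varepsilon$.

For such a $J$, the Lebesgue measure in the definition of a good interval has expectation at most $2\sigma\varepsilon/\eta$. Hence $J$ fails to be good with probability at most $1/3$. Now remove from the left of $J$ successive minimal intervals that are not good. Their right endpoints are stopping times. Given the past, each further removal has probability at most $1/3$. So the probability of at least $4\lambda$ removals is at most $3^{-4\lambda}$.

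Take a union bound over at most $n^2$ intervals $J$. Outside an event of probability $e^{-2\lambda}$, every $I$ with $\bar\tau_j(I)>e^{-4\lambda}$ is a union of at most $C\lambda^6$ consecutive intervals that are good or singletons.

*Step 2: an exceptional set.* Let $\mathcal B$ be the set of $\varphi\in[-\sigma,\sigma]$ such that $\tau_{j+1}(M_I(\varphi))>\eta$ for some $I$ with $\bar\tau_{j+1}(I)\le e^{-4\lambda}$. Its expected measure is at most $2\sigma n^2e^{-4\lambda}/\eta$. So $\operatorname{Leb}(\mathcal B)\le\sigma/\lambda^4$ outside an event of probability $C\lambda^4e^{-2\lambda}$.

*Step 3: regularity of good intervals.* Let $J$ be good. Cut it from the left into minimal intervals with $\bar\tau_{j+1}\le e^{-4\lambda}$, followed by a possible remainder. Call the last nonempty piece $I_*$, and the preceding ones $I_1,\dots,I_N$. By $(\mathrm H_{j+1})$, each piece is a union of at most two $\rho$-regular intervals. It is therefore $\rho/(2\lambda^3)$-regular. We claim that, if $N\ge1$, the interval $J'=I_1\cup\dots\cup I_N$ is $\sigma/\lambda^4$-regular.

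Let $A_i=M_{I_i}/(M_{I_i})_{11}$. By Lemma 4(i), the logarithms of the entries of $A_i$ oscillate by at most $8\sigma\lambda^6/\rho\le\lambda^{-3}$ on the disc $|\varphi|<2\sigma$. Comparing measures, we find a real $\varphi_0\notin\mathcal B$ with $|\varphi_0|\le2\sigma/\lambda^4$ and $\tau_j(M_J(\varphi_0))\ge1-\eta$. Choose $\beta$ with $\omega_j(M_J(\varphi_0)^\beta)\ge1-2\eta$. Define
$$\beta_N=M_{I_*}(\varphi_0)\beta,\qquad\beta_{i-1}=A_i(\varphi_0)\beta_i,\qquad P_i(\varphi)=\operatorname{diag}(\beta_{i-1})^{-1}A_i(\varphi)\operatorname{diag}(\beta_i).$$
The matrices $P_i=P_i(\varphi_0)$ are stochastic. Their entries are at least $e^{-C\lambda}$, because the ratios of entries of $A_i(\varphi_0)$, and of $\beta_i$, are at most $e^{C\lambda}$. By submultiplicativity, $\omega_j(P_{1:N})\ge1-2\eta$. Since $\varphi_0\notin\mathcal B$, we have $\omega_{j+1}(P_i)\le\eta$. So Lemma 5 applies on the disc $|\varphi|<2\sigma$.

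The matrix $P_{1:N}(\varphi)$ differs from $M_{J'}(\varphi)$ by positive diagonal factors and by a nonvanishing scalar, which is positive for real $\varphi$. Hence $\tau_j(P_{1:N}(\varphi))\ge\tau_j(M_J(\varphi))$ for real $\varphi$. Since $J$ is good, Lemma 5(i) gives $\Delta\le C\lambda$ on $[-\sigma,\sigma]$, outside a set of measure $\sigma/\lambda^4$.

Apply Lemma 3 to each function $F_i^a-F_i^b$. Its derivative is at most $C\lambda^2/\sigma$ for $|\varphi|\le2\sigma/\lambda$, and it vanishes at $\varphi_0$. Therefore $\Delta(\varphi)\le C\lambda^{-2}\le\lambda^{-3/2}$ for $|\varphi|<\sigma/\lambda^4$. Lemma 5(ii) proves the claim.

By Steps 1 and 3, every $I$ with $\bar\tau_j(I)>e^{-4\lambda}$ is a union of at most $\lambda^7$ consecutive $\sigma/\lambda^4$-regular intervals. By Lemma 4(ii), it is regular with radius $\sigma/\lambda^{14}=\rho_j$. This proves $(\mathrm H_j)$. ∎

**Proof of Lemma 5.** Let $(\xi_i)_{0\le i\le N}$ be a Markov chain with transition matrices $P_1,\dots,P_N$. The constants in $O(\sqrt\eta)$ depend only on $k$. We take $\eta$ small, and then $\lambda$ large.

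*Step 1: tubes.* Since $\omega_j(P_{1:N})\ge1-2\eta$, there are states $x^1,\dots,x^j$ such that the laws $p_a=P_{1:N}(x^a,\cdot)$ satisfy $\sum_yp_a(y)p_b(y)\le2\eta$ for $a\ne b$. Partition the states into sets $S_N^a$, according to which $p_a(y)$ is largest. If $y\notin S_N^a$, then $p_a(y)^2\le2\eta$. So $p_a(S_N^a)=1-O(\sqrt\eta)$.

Let $h_i^a(x)=\mathbb P(\xi_N\in S_N^a\mid\xi_i=x)$. At time $i$, partition the states into sets $S_i^a$, according to which $h_i^a(x)$ is largest. Then $h_i^a\ge1/k$ on $S_i^a$, and $h_i^a\le1/2$ outside it. We call the sequence $(S_i^a)_i$ *tube $a$*, and we call a step that changes tubes a *switch*.

Apply the maximal inequality to the martingale $1-h_i^a(\xi_i)$. The chain started at $x^a$ stays in tube $a$ at all times with probability $1-O(\sqrt\eta)$. Let $x_i^a$ be its most likely state at time $i$, which has probability at least $1/k$. Then $x^a_i\in S_i^a$, and the chain started from $x_i^a$ at time $i$ also stays in tube $a$ with probability $1-O(\sqrt\eta)$.

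Fix $i\ge1$ and two states $x,y$. Consider the $(j+1)\times(j+1)$ matrix obtained by evaluating the vectors $P_i\mathbf 1_{S_i^1},\dots,P_i\mathbf 1_{S_i^j},P_i\mathbf 1_{\{y\}}$ at the states $x_{i-1}^1,\dots,x_{i-1}^j,x$. Its determinant is $O(\eta)$, by the Cauchy–Binet formula and the bound on $\omega_{j+1}(P_i)$. Its upper left $j\times j$ block is the identity up to $O(\sqrt\eta)$. Consequently,
$$P_i(x,y)=\sum_aP_i(x,S_i^a)P_i(x_{i-1}^a,y)+O(\sqrt\eta).$$
Multiplying by $h_i^b(y)$ and summing over $y$ gives $h_{i-1}^b(x)=P_i(x,S_i^b)+O(\sqrt\eta)$. Let $\pi_i^a$ be the normalized restriction of $P_i(x_{i-1}^a,\cdot)$ to $S_i^a$. We have shown that
$$P_i(x,y)=h_{i-1}^a(x)\,\pi_i^a(y)+O(\sqrt\eta),\qquad y\in S_i^a.\tag{16}$$

For $\eta$ small, (16) has two consequences.

- **(T1)** From any state at any time, the chain makes no further switch with probability at least $1/(2k)$.
- **(T2)** Two independent chains that are in the same tube at time $i-1$ coincide at time $i$ with probability at least $1/(2k^3)$.

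*Step 2: products inside one tube.* Let $T_i^a(\varphi)$ be the block of $P_i(\varphi)$ with rows $S_{i-1}^a$ and columns $S_i^a$. We construct holomorphic functions $F^a_i$, real on the real axis and zero at $\varphi_0$, such that $F_0^a=0$ and
$$F^a_i-F^a_{i-1}=O(\lambda^{-2}),\qquad T^a_{s+1:t}(\varphi)_{xy}=T^a_{s+1:t}(\varphi_0)_{xy}\exp\{F_t^a-F_s^a+O(\lambda^{-2})\}.\tag{17}$$
We drop the index $a$.

Let $g_i=T_i(\varphi)\mathbf 1$. By (16), $g_i=h_{i-1}+O(\sqrt\eta)$, and $T_i(\varphi)=g_i\pi_i+E_i$ with $E_i\mathbf 1=0$ and $E_i=O(\sqrt\eta)$. Let $V_i$ be the set of complex row vectors on $S_i$ that have sum $1$ and lie within $\ell^1$ distance $1/(4k)$ of the simplex. For $v\in V_{i-1}$, we have $\operatorname{Re}(vg_i)\ge1/(2k)$. The map
$$v\mapsto\frac{vT_i(\varphi)}{vg_i}=\pi_i+\frac{vE_i}{vg_i}$$
therefore sends $V_{i-1}$ into $V_i$, and it is $1/2$-Lipschitz when $\eta$ is small.

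Let $v_t^{s,x}$ be row $x$ of $T_{s+1:t}(\varphi)$, normalized to have sum $1$, with $v_s^{s,x}$ the point mass at $x$. The contraction gives
$$\|v_t^{s,x}-v_t^{s',x'}\|_1\le3\cdot2^{-(t-\max(s,s'))}.\tag{18}$$

Call a quantity *stable* if its value at $\varphi$ is $1+O(\lambda^{-2})$ times its value at $\varphi_0$, the latter being nonnegative. Sums of stable quantities are stable, and so are products and quotients of a bounded number of them. Let $R=\lceil4K\lambda\rceil$. Since $|H_i|\le\lambda^{-3}$, the entries of a product of at most $R$ matrices $T_i$ are stable. So $v_t^{s,x}(y)$ is stable when $t-s\le R$. When $t-s>R$, compare it by (18) with a vector started at time $t-R$. Its value at $\varphi_0$ is at least $e^{-K\lambda}$, so it is again stable.

Put $\bar v_i=v_i^{0,x^a}$, and define
$$F_t=\sum_{i\le t}\log\frac{(\bar v_{i-1}g_i)(\varphi)}{(\bar v_{i-1}g_i)(\varphi_0)}.$$
Each $\bar v_{i-1}g_i$ is stable, which gives the first part of (17). For the second part, write
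$$\frac{T_{s+1:t}(\varphi)_{xy}}{\prod_{i=s+1}^t\bar v_{i-1}g_i}=v_t^{s,x}(y)\prod_{i=s+1}^t\frac{v_{i-1}^{s,x}g_i}{\bar v_{i-1}g_i}.$$
With $s'=\min(t,s+R)$, the factors with $i\le s'$ have product $(T_{s+1:s'}\mathbf 1)_x/(\bar v_sT_{s+1:s'}\mathbf 1)$, which is stable. By (18), the other factors have product $1+O(2^{-R})$. The right-hand side is thus stable, and (17) follows.

*Step 3: proof of (ii).* We have
$$\frac{P_{1:N}(\varphi)_{xy}}{(P_{1:N})_{xy}}=E\Big[\exp\sum_iH_i(\xi_{i-1},\xi_i;\varphi)\ \Big|\ \xi_0=x,\ \xi_N=y\Big].$$
Let $D$ be the number of switches. Condition further on their dates and on the states at both ends of each switch. Between switches, the chain then consists of independent bridges confined to tubes. By (17) and the bound on $\Delta(\varphi)$, the conditional expectation equals $\exp(F_N^1+\chi)$, with $|\chi|\le C(D+1)\lambda^{-3/2}$.

By (T1), and because $(P_{1:N})_{xy}\ge e^{-K\lambda}$,
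$$\mathbb P(D>m\mid\xi_0=x,\xi_N=y)\le e^{K\lambda}\big(1-1/(2k)\big)^m.$$
It follows that $E[\,|e^\chi-1|\mid\xi_0=x,\xi_N=y]=O(\lambda^{-1/2})<1$. So the entry does not vanish.

*Step 4: proof of (i).* Let $\varphi$ be real, and let $t\ge1$ be an index at which the maximum defining $\Delta(\varphi)$ is attained. By submultiplicativity, it suffices to bound $\tau_j(P_{1:t}(\varphi))$.

For each $a$, row $x^a$ of $P_{1:t}(\varphi)$ has sum at least $(T^a_{1:t}(\varphi)\mathbf 1)_{x^a}\ge e^{F_t^a}/2$. The ratio of any two entries of this matrix is at most $e^{C\lambda}$. Hence
$$\min_{x,y}P_{1:t}(\varphi)_{xy}\ge\exp\{\max_aF_t^a-C\lambda\}.\tag{19}$$

Next, let $\xi^1,\dots,\xi^j$ be independent chains started from the points of a set $S$ of size $j$. Use the Cauchy–Binet formula, and bound each determinant by a permanent. This gives
$$|\det P_{1:t}(\varphi)_{S,S'}|\le E\Big[\mathbf 1_{\{\text{no two chains meet by time }t\}}\exp\sum_{b\le j}\sum_{i\le t}H_i(\xi_{i-1}^b,\xi_i^b;\varphi)\Big].$$
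Call step $i$ *ordinary* if the chains occupy $j$ different tubes at time $i-1$ and none of them switches at that step. Let $D'$ be the number of other steps up to time $t$. Condition on the set of these other steps, on all states at both ends of them, and on the states at time $t$.

No two chains meet at either end of an ordinary step, so this conditioning determines the indicator. On a maximal run of ordinary steps, the chains are independent bridges, with exactly one in each tube. By (17), the conditional expectation of the exponential is at most
$$\exp\Big\{\sum_aF_t^a+C(D'+1)\lambda^{-2}\Big\}.$$

When the indicator equals $1$, $D'$ is at most the number $D''$ of non-ordinary steps taken until the first meeting. By (T1), the expected total number of switches is at most $2kj$. By (T2), the expected number of steps that begin with two chains in the same tube, until the first meeting, is at most $2k^3$. Both bounds hold from any starting time and any starting states. By Markov's inequality and the Markov property, $D''$ therefore has a geometric tail with constants depending only on $k$. We conclude that
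$$|\det P_{1:t}(\varphi)_{S,S'}|\le C\exp\sum_aF_t^a.$$
Combining this with (15) and (19), we obtain
$$\tau_j(P_{1:t}(\varphi))\le\exp\Big\{C\lambda+\sum_aF_t^a-j\max_aF_t^a\Big\}\le e^{C\lambda-\Delta(\varphi)}.$$
This completes the proof of Lemma 5, and hence of Theorem 4. ∎
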